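\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bp}{\mathbf p}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Nonlinear Sigma Model on a Lattice: the Exact Replica Limit
at Any Frequency and Conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Replica-symmetry breaking in the fermionic sigma model reproduces level
correlations at large frequencies, and integrability methods give exact
answers in zero dimensions. We prove that, in the unitary class, the
fermionic replica trick is exact on every finite lattice and at every
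conductance. Taken at fixed time instead of fixed frequency, the sum over
symmetry-breaking sectors terminates and defines an entire function of the
numbers of retarded and advanced replicas. This is the only continuation of
the compact model that obeys Carlson's growth condition after division by the
volume of the target manifold. It equals Efetov's supersymmetric model at
zero replicas and the noncompact bosonic model at negative integers. As an
application we obtain a convergent expansion of the lattice spectral form
factor, and find the positions and amplitudes of all its singularities.
\end{abstract}

\section{Introduction}

Non-interacting electrons in a random potential are described by three
versions of the nonlinear $\sigma$ model (NL$\sigma$M). Bosonic replicas give
a noncompact model \cite{Weg}, fermionic replicas a compact one \cite{ELK},
and the third version is supersymmetric \cite{Ef}. The three share one
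perturbation theory. The first two, however, are defined only for an integer
number of replicas, while physical quantities are read off at zero.

The customary test is the two-level correlation function (TLCF) of a single
ergodic grain with broken time-reversal symmetry,
\begin{equation}\label{R2}
R_2(\omega)=\pi\delta(\omega)-\frac{\sin^2\omega}{\omega^2}\,,
\end{equation}
in units where the mean level spacing is $\pi$. Verbaarschot and Zirnbauer
\cite{VZ} found that straightforward replica limits fail this test. Kamenev
and M\'ezard \cite{KM} and Yurkevich and Lerner \cite{YL} recovered the
oscillations from additional saddle-point manifolds of the compact model,
labelled by an integer $p$. This calculation is the principal
non-perturbative result of Lerner's lectures \cite{Lerner}. It is controlled
for $\omega\gg1$, in zero dimensions or at large conductance, and it misses
the $\delta$ function.

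Zirnbauer \cite{Z99} raised three objections to it. The continuation from the
integers is not unique; the sum over $p$ diverges at non-integer replica
number; and the compact integral does not distinguish retarded from advanced
Green's functions.

The strongest later results are those of Kanzieper \cite{Kan} and of
Splittorff and Verbaarschot \cite{SV}, who obtained exact correlation
functions from Painlev\'e and Toda equations (see also \cite{OK,KanRev}).
These methods rely on the integrability of the zero-dimensional model. They
continue an equation satisfied at the integers, and leave the uniqueness of
the continuation aside \cite{Kan03}. Recent rigorous work on level
correlations at arbitrary Dyson index \cite{QV,As} is also zero-dimensional.
We know of no proof that the compact replica model of a spatially extended
system determines its non-perturbative correlation functions.

We give such a proof for the unitary class on an arbitrary finite lattice,
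with no small parameter. Two changes to the usual procedure are needed. The
numbers $n$ and $m$ of retarded and advanced replicas are continued
separately, and they are continued at fixed \emph{time}.

Several tools are borrowed. The one-site integral is known from the
Duistermaat--Heckman theorem \cite{DH} and its supersymmetric counterpart
\cite{AS,Z96,CFZ}. Our contour form of it is a scaling version of the
Geronimo--Case--Borodin--Okounkov expansion \cite{BO}. The free-field
representation is the Dyson--Maleev parameterization \cite{DM}, enlarged in
the manner of parabolic induction. Continuing a one-matrix integral in both
dimensions of the matrix is familiar from the $z$-measures \cite{BOl}, and
Carlson's theorem has long been discussed in connection with replicas
\cite{HP}. The new results are the convergence of the resulting lattice
expansion, the bound that makes the continuation unique, and the identity
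between the three lattice models.

Section \ref{statement} states the theorem, and sections \ref{sectors} and
\ref{complex} prove it. Section \ref{levels} applies it to level correlations
and returns to the three objections.

\section{Does the replica limit exist?}\label{statement}

\subsection{The three models in the time domain}

Give each replica index a sign, $\sigma_i=1$ if it is fermionic and
$\sigma_i=-1$ if it is bosonic. For matrices in replica space we write
$\tr M=\sum_i\sigma_iM_{ii}$ and $\det=\exp\tr\ln$. Let $n$ and $m$ be the
traces of the unit matrix in the retarded $(+)$ and advanced $(-)$ sectors,
and let $\Lambda=\diag(1,-1)$. The field $Q=U\Lambda U^{-1}$ ranges over one
of the following spaces.
\begin{itemize}
\item The compact space $\mathsf U(n+m)/\mathsf U(n)\times\mathsf U(m)$. All
indices are fermionic and $n,m>0$.
\item The noncompact space
$\mathsf U(|n|,|m|)/\mathsf U(|n|)\times\mathsf U(|m|)$. All indices are
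bosonic and $n,m<0$.
\item Efetov's unitary superspace \cite{Ef,Z96}, with $q\ge1$ fermionic and
$q$ bosonic indices in each sector. Here $n=m=0$.
\end{itemize}
In each case $\dd Q$ is the invariant measure, normalized as in
Eq.~(\ref{Weyl}) below.

Place a field $Q_x$ on each of $V$ sites, and put
\begin{equation}
W_x=\tfrac12(\Lambda-Q_x)\,,\qquad
T=\sum_x\tr W_x^{++}=-\sum_x\tr W_x^{--}\,.
\end{equation}
Up to a constant factor, the weight of the lattice NL$\sigma$M is
$\ee^{-\gamma T-\cS_J}$, where
\begin{equation}\label{SJ}
\cS_J=\frac12\sum_{\{x,y\}}J_{xy}\tr(W_x-W_y)^2\,,\qquad
\gamma=-\frac{2i\omega}{V}\,,\quad \re\gamma>0\,.
\end{equation}
The couplings $J_{xy}\ge0$ are proportional to the inter-site conductances,
and the unit of $\omega$ refers to the level spacing of the whole sample.
Thus $T$ is conjugate to the frequency: it is time, in units of the
Heisenberg time of one site.

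The proof allows more general actions. Call the first $q$ fermionic indices
in each sector \emph{marked}. An \emph{admissible} function is a polynomial,
with coefficients independent of $n$ and $m$, in the marked entries of the
$W_x$ and in the traces
\[
\tr\bigl(W_{x_1}^{\alpha_1\alpha_2}W_{x_2}^{\alpha_2\alpha_3}\cdots
W_{x_l}^{\alpha_l\alpha_1}\bigr)\,,\qquad l\ge1,\quad\alpha_i=\pm\,.
\]
This class contains $\cS_J$, lattice high-gradient vertices, and the
insertions that give moments of the local density of states. For admissible
$\cS$ and $\cO$, and a smooth function $f$ of compact support, define
\begin{equation}\label{I}
\mathcal I[f]=\int\prod_x\dd Q_x\;f(T)\,\cO\,\ee^{-\cS}\,.
\end{equation}
The numerical part of $T$ is non-negative and has compact sublevel sets, so
this integral exists in all three models. In the noncompact model we allow no
marked entries.

\subsection{One entire function for all three}

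\noindent\textbf{Theorem.} {\itshape Fix $V$, $q$, $\cS$, $\cO$ and $f$. There
is exactly one entire function $\cZ_{n,m}[f]$ of $(n,m)\in\mathbb C^2$ with
the following two properties.
\begin{itemize}
\item[(a)] For all integers $n,m\ge q$ it equals the compact integral
(\ref{I}).
\item[(b)] For every sufficiently large real $n$ there is a constant $C$ such
that
\begin{equation}\label{growth}
\bigl|m^{Vnm}\,\cZ_{n,m}[f]\bigr|\le\ee^{C\re m+|\im m|}
\qquad\text{for }\re m\ge n+2\,,
\end{equation}
and the same holds with the roles of $n$ and $m$ exchanged.
\end{itemize}
It is given by the convergent series (\ref{Z}), and has two further
properties.
\begin{itemize}
\item[(c)] At $n=m=0$ it equals the supersymmetric integral (\ref{I}).
\item[(d)] If no marked entries occur, then at negative integers $n,m$ it
equals the noncompact integral (\ref{I}).
\end{itemize}}

The prefactor in Eq.~(\ref{growth}) is dictated by the compact model. For
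integer $n$ its target has volume $\Omega=\prod_{j=0}^{n-1}j!/(m+j)!$, and
Stirling's formula gives $\Omega^{-1}=m^{nm}\ee^{-nm}m^{O(1)}$. Hence (b) is
Carlson's condition for the average over the normalized Haar measure. Neither
(a) nor (b) refers to supersymmetry or to a choice of saddle points.

\section{Replica-symmetry breaking without approximations}\label{sectors}

In this section $n$ and $m$ are integers, and the three models are treated
together.

\subsection{The sum over saddle points as a contour integral}

We use one known formula. Consider a single site, let $a$ and $b$ be small
generic diagonal matrices in the two sectors, and put
$E=\diag(\gamma+a,-b)$. Then
\begin{equation}\label{Weyl}
\int\dd Q\,\ee^{-\tr EW}=\sum_{I,I'}
\ee^{-p\gamma-\sum_{i\in I}a_i-\sum_{k\in I'}b_k}
\prod_{i\notin M,\;j\in M}(E_i-E_j)^{-\sigma_i\sigma_j}\,.
\end{equation}
Here $I$ and $I'$ run over sets of fermionic retarded and fermionic advanced
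indices of a common size $p\ge0$. The set $M$ consists of $I$ and of all
advanced indices outside $I'$.

For the compact space, Eq.~(\ref{Weyl}) is the Duistermaat--Heckman formula
\cite{DH}. For the noncompact space only $p=0$ occurs, and the integral is
Gaussian in the flat coordinates of Ref.~\cite{VZ}. For the superspace it is
the formula of Andreev and Simons \cite{AS}. That case also follows from
Eq.~(8) of Ref.~\cite{Z96}, which identifies the integral with the scaling
limit of an averaged ratio of characteristic polynomials of a Haar unitary
matrix, and from the exact evaluation of this average \cite{CFZ}.

Let $\Pi=\prod_{i,k}(\gamma+a_i+b_k)^{\sigma_i\sigma_k}$. The term $(I,I')$
of Eq.~(\ref{Weyl}) can be written as
\[
\frac{(-1)^p\,\Pi^{-1}}{\prod_{I\times I'}(\gamma+a_i+b_k)^2}
\prod_{i\in I}\frac{\ee^{-\gamma-a_i}\det(\gamma+a_i+b)}
{\prod_{i'\notin I}(a_{i'}-a_i)^{\sigma_{i'}}}
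\prod_{k\in I'}\frac{\ee^{-b_k}\det(\gamma+b_k+a)}
{\prod_{k'\notin I'}(b_{k'}-b_k)^{\sigma_{k'}}}\,.
\]
The sum of the terms with a given $p$ is therefore
\begin{equation}\label{contour}
\frac{(-1)^p}{p!^2\,\Pi}\oint\mathcal C^2\prod_{j=1}^p\ee^{u_j+v_j-\gamma}\,
\frac{\det(\gamma-u_j+b)\det(\gamma-v_j+a)}{\det(u_j+a)\det(v_j+b)}\,
\frac{\dd u_j\,\dd v_j}{(2\pi i)^2}\,,
\end{equation}
where the contours are small circles enclosing all $-a_i$ and $-b_k$, and
$\mathcal C$ is the ordinary $p\times p$ Cauchy determinant
\[
\mathcal C=\operatorname{Det}\frac1{\gamma-u_i-v_j}
=\frac{\prod_{i<j}(u_i-u_j)(v_i-v_j)}{\prod_{i,j}(\gamma-u_i-v_j)}\,.
\]
Indeed, only fermionic indices give poles inside the circles. The numerator
of $\mathcal C^2$ removes coincident residues and cancels the differences
$a_{i'}-a_i$ within $I$ and $b_{k'}-b_k$ within $I'$. The two resulting signs
$(-1)^{p(p-1)/2}$ cancel, and each pair $(I,I')$ appears $p!^2$ times.

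At $a=b=0$ the integrand defines the complex measure
\begin{equation}\label{mu}
\dd\mu_p=\gamma^{-nm}\,\frac{(-1)^p}{p!^2}\,\mathcal C^2
\prod_{j=1}^p\ee^{u_j+v_j-\gamma}\,
\frac{(\gamma-u_j)^m(\gamma-v_j)^n}{u_j^n\,v_j^m}\,
\frac{\dd u_j\,\dd v_j}{(2\pi i)^2}\,.
\end{equation}
We open each circle into a Hankel contour, which runs counterclockwise around
the negative real axis at a distance $r\le\frac14\re\gamma$ from it. This
changes nothing for integer $n,m$. With principal branches, it gives a
meaning to Eq.~(\ref{mu}) for all complex $n,m$.

To compare with the saddle-point calculation, let $\gamma\to+\infty$. The $u$
and $v$ integrals then separate. The first equals
$p!\operatorname{Det}[1/\Gamma(n-i-j)]_{i,j=0}^{p-1}$, which reduces to a
Vandermonde determinant, and the second is the same with $m$ in place of $n$.
Thus
\begin{equation}\label{asympt}
\int\dd\mu_p\simeq
\frac{(-1)^pF_n^pF_m^p\,\ee^{-p\gamma}}{\gamma^{(n-p)(m-p)+p^2}}\,,\qquad
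F_n^p=\prod_{j=0}^{p-1}\frac{j!}{\Gamma(n-j)}\,.
\end{equation}
At $m=n$ these are the powers and coefficients of
Refs.~\cite{KM,YL,Lerner}. So $\mu_p$ is an exact version of their $p$-th
symmetry-breaking sector.

\subsection{Free fields in each sector}

To couple different sites we need all moments of $W$, including those of its
off-diagonal blocks. Introduce matrices $X$, $Y$, $B$ and $\tilde B$, in the
$++$, $--$, $+-$ and $-+$ blocks respectively, and set
\begin{equation}\label{W}
W=\begin{pmatrix}X+B\tilde B&B\\
\tilde B-Y\tilde B-\tilde BX-\tilde BB\tilde B\;&-Y-\tilde BB\end{pmatrix}.
\end{equation}
Equivalently, $P=\diag(0,1)+W$ is given by
\begin{equation}\label{P}
P=\begin{pmatrix}1&0\\-\tilde B&1\end{pmatrix}
\begin{pmatrix}X&B\\0&1-Y\end{pmatrix}
\begin{pmatrix}1&0\\ \tilde B&1\end{pmatrix}.
\end{equation}
For $X=Y=0$ this is the Dyson--Maleev form of the projector $(1-Q)/2$.

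Define an average $\av{\ldots}$ of polynomials as follows. The pair
$B,\tilde B$ obeys Wick's theorem for the normalized weight
$\ee^{-\gamma\tr B\tilde B}$. The matrices $X,Y$ are independent of this
pair, and their moments are generated by
\begin{align}
\av{\ee^{-\tr aX-\tr bY}}
&=\prod_{j=1}^p\frac{\det\bigl(1+\frac a{\gamma-v_j}\bigr)
\det\bigl(1+\frac b{\gamma-u_j}\bigr)}
{\det\bigl(1+\frac a{u_j}\bigr)\det\bigl(1+\frac b{v_j}\bigr)}\nonumber\\
&=\exp\sum_{l\ge1}\frac{(-1)^l}{l}\bigl(\xi_l\tr a^l+\eta_l\tr b^l\bigr)\,.
\label{XY}
\end{align}
Here $a,b$ are arbitrary matrices, and
\[
\xi_l=\sum_j\bigl[u_j^{-l}-(\gamma-v_j)^{-l}\bigr]\,,\qquad
\eta_l=\sum_j\bigl[v_j^{-l}-(\gamma-u_j)^{-l}\bigr]\,.
\]
We claim that, for every polynomial $F$ in the entries of $W$,
\begin{equation}\label{onesite}
\int\dd Q\,\ee^{-\gamma\tr W^{++}}F(W)=\sum_{p\ge0}\int\dd\mu_p\,\av{F(W)}\,.
\end{equation}
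The proof has three steps.

First, both sides obey the same Ward identities. Let $\delta W=[h,P]$ be an
infinitesimal rotation. By the invariance of $\dd Q$, the left side, regarded
as a linear functional $\ell(F)$, satisfies
\begin{equation}\label{Ward}
\ell(\delta F)=\gamma\,\ell\bigl(F\,\delta\tr W^{++}\bigr)\,.
\end{equation}
We check this for $\av{\ldots}$ at fixed $p,u,v$. For block-diagonal $h$ it
expresses the invariance of the Gaussian weight and of Eq.~(\ref{XY}). For
$h$ in the $-+$ block, Eq.~(\ref{P}) shows that the rotation is the shift
$\delta\tilde B=-h$, and Eq.~(\ref{Ward}) is Gaussian integration by parts.
For $h$ in the $+-$ block, Eq.~(\ref{P}) shows that the rotation is induced by
\begin{align*}
\delta B&=h-Xh-hY-h\tilde BB-B\tilde Bh\,,&\delta X&=-[h\tilde B,X]\,,\\
\delta\tilde B&=\tilde Bh\tilde B\,,&\delta Y&=[\tilde Bh,Y]\,.
\end{align*}
At fixed $B,\tilde B$ the variations of $X$ and $Y$ are conjugations, so they
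average to zero. The variations of $B$ and $\tilde B$ have divergences
$-(n+m)\tr h\tilde B$ and $(n+m)\tr h\tilde B$, which cancel. Since
$\delta\tr W^{++}=\delta\tr B\tilde B$, integration by parts again gives
Eq.~(\ref{Ward}).

Second, a functional obeying Eq.~(\ref{Ward}) is determined by the Taylor
coefficients of $\ell(\ee^{-\tr aW^{++}+\tr bW^{--}})$ for diagonal $a,b$.
Indeed, for off-diagonal $h$ the factor $\delta\tr W^{++}$ is $\tr hW^{-+}$
or $-\tr W^{+-}h$, whereas $\delta$ does not raise the degree of $F$. So
Eq.~(\ref{Ward}) expresses any moment containing an entry of an off-diagonal
block through moments of lower degree. The remaining moments are generated by
general matrices $a,b$. Their generating series is invariant under
conjugation, and generic matrices and supermatrices can be diagonalized.

Third, for diagonal $a,b$ the Gaussian average of
$\ee^{-\tr aB\tilde B-\tr b\tilde BB}$ is $\gamma^{nm}/\Pi$. Multiplying it by
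Eqs.~(\ref{mu}) and (\ref{XY}) gives the integrand of Eq.~(\ref{contour}).
This proves Eq.~(\ref{onesite}).

The same argument applies to each sector separately. In particular, the
$p$-th term of Eq.~(\ref{onesite}) vanishes for all $F$ when $p$ exceeds the
number of fermionic retarded or fermionic advanced indices.

\subsection{Diagrams on the lattice}

Take independent copies of the free fields at the $V$ sites, with sector
labels $\bp=(p_x)$ and $|\bp|=\sum_xp_x$. Define
\begin{equation}\label{G}
G_{\bp,k}(\gamma)=\int\prod_x\dd\mu_{p_x}\,\av{\cO\,\cS^k}\,.
\end{equation}
A monomial in the entries of the $W_x$ factorizes over the sites. Hence, in
each of the three models,
\begin{equation}\label{moments}
\int\prod_x\dd Q_x\,\ee^{-\gamma T}\cO\,\cS^k=\sum_{\bp}G_{\bp,k}(\gamma)\,.
\end{equation}

After the substitution (\ref{W}), $\cO$ and $\cS$ are polynomials in traces
of words made of $B,\tilde B,X,Y$ and marked matrix units. Each word contains
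a field, because $W$ has no constant term. Differentiating Eq.~(\ref{XY})
gives
\begin{equation}\label{perm}
\av{X_{i_1j_1}\cdots X_{i_lj_l}}=\sum_{\rho\in S_l}\;
\prod_{\text{cycles $c$ of }\rho}\xi_{|c|}\;\prod_{t=1}^l\delta_{i_tj_{\rho(t)}}\,,
\end{equation}
with the usual signs for supermatrices, and similarly for $Y$.

A diagram thus consists of a pairing of the $B$'s with the $\tilde B$'s and
of permutations of the $X$'s and of the $Y$'s, at each site. Each pair gives
$1/\gamma$ and each cycle gives $\xi_l$ or $\eta_l$. Each index loop gives
the graded trace of the matrices standing on it. This is $n$ or $m$ for an
empty loop, and $0$ or $1$ for a loop through marked matrix units.

Consequently $\av{\cO\cS^k}$ is one and the same polynomial in $n$, $m$,
$1/\gamma$ and the $\xi_l,\eta_l$ for all three models. We use this
polynomial to define Eq.~(\ref{G}) for complex $n,m$.

\section{Complex numbers of replicas}\label{complex}

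\subsection{How large are the diagrams?}

Fix $\bp$. Suppose that $|\gamma|$ and all of $|u_j|$, $|v_j|$,
$|\gamma-u_j|$, $|\gamma-v_j|$ are at least $r$, where $r\ge k+1$. Then for
every $\delta>0$
\begin{equation}\label{wick}
\bigl|\av{\cO\,\cS^k}\bigr|\le C_\delta^{\,k+1}\,\ee^{\delta(1+|n|)(1+|m|)}\,,
\end{equation}
with $C_\delta$ independent of $k$, $r$, $n$, $m$, $\gamma$, $u$ and $v$.

To see this, we bound each diagram by a positive one. Replace the
coefficients of the trace polynomials $\cO$ and $\cS$ by their moduli, and
$1/\gamma$ by $1/r$. Replace $n$ and $m$ by the integers
$\bar n=\lceil|n|\rceil+q$ and $\bar m=\lceil|m|\rceil+q$. At site $x$
replace $\xi_l$ and $\eta_l$ by $2p_xr^{-l}$.

The resulting sum is an ordinary Gaussian expectation, with
$\tilde B_x=B_x^\dagger$, $X_x=\Phi_x\Phi_x^\dagger$ and
$Y_x=\Psi_x\Psi_x^\dagger$. The matrices $B_x$, $\Phi_x$, $\Psi_x$ have sizes
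$\bar n\times\bar m$, $\bar n\times2p_x$, $\bar m\times2p_x$. Their
$D=V\bar n\bar m+2|\bp|(\bar n+\bar m)$ entries are independent complex
Gaussian variables of variance $1/r$.

Let $R$ be the sum of the squared moduli of these entries. Every trace now
contains at least two factors, counting matrix units, so it is bounded by the
product of their Hilbert--Schmidt norms. Both polynomials are therefore
bounded by $C(1+R)^d$, with $C$ and the integer $d\ge1$ independent of the
matrix sizes. The $l$-th moment of $R$ is $D(D+1)\cdots(D+l-1)/r^l$. Hence
\[
\bigl|\av{\cO\,\cS^k}\bigr|
\le C^{k+1}\Bigl(1+\frac{D+d(k+1)}r\Bigr)^{d(k+1)}
\le C^{k+1}\Bigl(1+d+\frac D{k+1}\Bigr)^{d(k+1)}.
\]
Now use $1+d+y\le(1+d)\,\ee^{\epsilon y}/\epsilon$, valid for $y\ge0$ and
$0<\epsilon\le1$. Since $D\le C'(1+|n|)(1+|m|)$, a sufficiently small
$\epsilon$ gives Eq.~(\ref{wick}).

\subsection{Convergence at fixed time}

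Let $f$ be supported in $[-L,L]$, and put
$\hat f(\gamma)=\int f(s)\,\ee^{\gamma s}\dd s$. For $c=\re\gamma>0$ and any
$N$,
\begin{equation}\label{fhat}
f(s)=\int_{c-i\infty}^{c+i\infty}\frac{\dd\gamma}{2\pi i}\,
\hat f(\gamma)\,\ee^{-\gamma s}\,,\qquad
|\hat f(\gamma)|\le C_N\,\ee^{Lc}\,|\gamma|^{-N}\,.
\end{equation}
The function of the theorem is
\begin{equation}\label{Z}
\boxed{\;\cZ_{n,m}[f]=\sum_{\bp}\sum_{k\ge0}\frac{(-1)^k}{k!}
\int_{c-i\infty}^{c+i\infty}\frac{\dd\gamma}{2\pi i}\,
\hat f(\gamma)\,G_{\bp,k}(\gamma)\,.\;}
\end{equation}

Let $(n,m)$ range over a compact set, and let $1\le r\le c/4$. On the Hankel
contours the entries of the Cauchy matrix have modulus at most $1$. The
powers in Eq.~(\ref{mu}) grow at most polynomially, while $\ee^{u}$ and
$\ee^{v}$ decay exponentially from their maximal modulus $\ee^r$. Thus
\begin{equation}\label{mubound}
\int|\dd\mu_p|\le C\,|\gamma|^{\kappa}\,\ee^{-p(c-2r)}\,,
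\end{equation}
with $C$ and $\kappa$ independent of $\gamma$ and $r$. By Cauchy's theorem no
term of Eq.~(\ref{Z}) depends on $c$ or $r$, so these may be chosen
separately in each term.

Take $r=k+1$. If $|\bp|>L$, let $c\to\infty$. By Eqs.~(\ref{wick}),
(\ref{fhat}) and (\ref{mubound}) the term is $O(\ee^{-(|\bp|-L)c})$, so it is
zero. In other words, \emph{the sector $\bp$ does not contribute before the
time $|\bp|$}, and the sum over $\bp$ is finite.

For the remaining sectors take $c=4(k+1)$. The $k$-th term is then at most
$C^{k+1}\ee^{4L(k+1)}/k!$ in modulus. The series converges uniformly on
compact sets of $(n,m)$, and its sum is entire.

Properties (a), (c) and (d) now follow together. The integrand of
Eq.~(\ref{I}) has compact support, on which the series for $\ee^{-\cS}$
converges with all derivatives. We may therefore integrate term by term. In
each term insert Eq.~(\ref{fhat}) for $f(T)$ and exchange the integrals. This
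is allowed because $\hat f$ decays faster than any power, and $\ee^{-cT}$
suppresses the polynomial growth in the noncompact directions. Equation
(\ref{moments}) then turns $\mathcal I[f]$ into the series (\ref{Z}).

\subsection{Growth and uniqueness}

Fix a real $n>L$, and write $m=m'+im''$ with $m'\ge n+2$. Constants may now
depend on $n$, but not on $m$, $k$ or $\gamma$. In the $k$-th term choose
\[
r=k+m'\,,\qquad c=r/\varepsilon\,,\qquad \varepsilon=1/(2L+4)\,.
\]
Only sectors with $p\le L<n$ occur. In Eq.~(\ref{mu}) we write
\[
\gamma^{-nm}\prod_j(\gamma-u_j)^m=\gamma^{-(n-p)m}\prod_j(1-u_j/\gamma)^m
\]
and estimate the three kinds of factor in turn.

Since $|\gamma|\ge m'$ and $|\arg\gamma|<\pi/2$,
\begin{equation}\label{e1}
\bigl|\gamma^{-(n-p)m}\bigr|\le\bigl[(m')^{-m'}\ee^{\pi|m''|/2}\bigr]^{n-p}\,.
\end{equation}

Rotate each $u$ contour so that it surrounds the ray $-\gamma\mathbb R_+$ at
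the distance $r$. The ray lies in the left half-plane, where $\ee^u$ decays,
and no singularity is crossed. On the new contour $u=-\gamma t+w$ with
$t\ge0$ and $|w|=r$. Therefore
\[
|\ee^u|\le\ee^{r-ct},\quad |u^{-n}|\le1,\quad
|1-u/\gamma|\le\ee^{t+\varepsilon},\quad
|\arg(1-u/\gamma)|\le2\varepsilon\,.
\]
The contour consists of two rays with $|\dd u|=|\gamma|\dd t$ and a
semicircle. Using $c-m'\ge1$ and $\varepsilon m'\le r$, we get
\begin{equation}\label{e2}
\int\bigl|\ee^uu^{-n}(1-u/\gamma)^m\,\dd u\bigr|
\le3|\gamma|\,\ee^{2r+2\varepsilon|m''|}\,.
\end{equation}

Open each $v$ contour into the line $\re v=r$. This is allowed because the
integrand is $O(|v|^{n-m'})=O(|v|^{-2})$ to the left of that line. On the
line, $|\gamma-v|\le2|\gamma||v|$ and
$|v^{-m}|\le|v|^{-m'}\ee^{\pi|m''|/2}$, while
$\int|v|^{n-m'}|\dd v|\le\pi r^{n+1-m'}$. Since $m'\le r\le|\gamma|$,
\begin{equation}\label{e3}
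\int\bigl|\ee^vv^{-m}(\gamma-v)^n\,\dd v\bigr|
\le C|\gamma|^{2n+1}\,\ee^{r}\,(m')^{-m'}\ee^{\pi|m''|/2}\,.
\end{equation}

On the new contours we still have $|\mathcal C|\le p!$, and the conditions
for Eq.~(\ref{wick}) still hold. The factor $\ee^{-pc}$ absorbs $\ee^{3pr}$.
Multiplying Eqs.~(\ref{e1})--(\ref{e3}) gives
\[
\int|\dd\mu_p|\le C|\gamma|^{\kappa}
\bigl[(m')^{-m'}\ee^{\pi|m''|/2}\bigr]^{n}\,\ee^{2p\varepsilon|m''|}\,.
\]
The power of the square bracket is the same in every sector, which is why a
single prefactor suffices in Eq.~(\ref{growth}).

Now use Eq.~(\ref{fhat}), and Eq.~(\ref{wick}) with
$\delta=\varepsilon/(1+n)$. The dependence on $k$ is again bounded by
$C^k/k!$. Summing over $k$ and $\bp$, we find
\begin{equation}\label{e4}
|\cZ_{n,m}[f]|\le\bigl[(m')^{-m'}\ee^{\pi|m''|/2}\bigr]^{Vn}\,
\ee^{Cm'+(2L+1)\varepsilon|m''|}\,.
\end{equation}
On the other hand, $m''\arg m\ge\pi|m''|/2-m'$, and
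$(|m|/m')^{m'}\le\epsilon^{-m'}\ee^{\epsilon|m''|}$ for $0<\epsilon\le1$.
With $\epsilon$ small enough, this gives
\[
\bigl|m^{Vnm}\bigr|\le\bigl[(m')^{-m'}\ee^{\pi|m''|/2}\bigr]^{-Vn}\,
\ee^{Cm'+\varepsilon|m''|}\,.
\]
Since $(2L+2)\varepsilon<1$, the product of the last two bounds is
Eq.~(\ref{growth}). The measure (\ref{mu}) and the bound (\ref{wick}) are
symmetric under $(n,u)\leftrightarrow(m,v)$, so the other half of (b) follows
in the same way.

It remains to prove uniqueness. Carlson's theorem \cite{Tit}, applied to
$\ee^{-Cm}F(m)$, gives the following. If $F$ is analytic in a right
half-plane, is $O(\ee^{C\re m+\tau|\im m|})$ there with $\tau<\pi$, and
vanishes at all large integers, then $F=0$.

Let $\Delta(n,m)$ be the difference of two entire functions satisfying (a)
and (b). For each large integer $n$, apply the theorem to $m^{Vnm}\Delta(n,m)$.
It gives $\Delta(n,m)=0$ for all $m$. For each large real $m$, the function
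$n^{Vnm}\Delta(n,m)$ therefore vanishes at all large integers $n$, and hence
for all $n$. Being entire, $\Delta$ vanishes identically. The theorem is
proved.

\section{Level correlations at all frequencies}\label{levels}

\subsection{The replica limit for the TLCF}

From now on $\cS=\cS_J$ and $q=1$. Put
\[
\cO_2=-\sum_{x,y}(W_x^{++})_{11}(W_y^{--})_{11}\,.
\]
In the compact model, symmetry under permutations of the replicas gives
$\cZ_{n,m}[s^2f]_{\cO=1}=nm\,\cZ_{n,m}[f]_{\cO=\cO_2}$. The uniqueness
argument extends this identity to all $n$ and $m$. The replica limit
\begin{equation}\label{K}
\int K(s)f(s)\,\dd s\equiv\lim_{n,m\to0}\frac{\cZ_{n,m}[s^2f]_{\cO=1}}{nm}
=\cZ_{0,0}[f]_{\cO=\cO_2}
\end{equation}
therefore exists. It is the time-domain form of the usual prescription
$n^{-2}\partial_\omega^2Z_n$, and $K$ is the spectral form factor.

In Efetov's model the averaged product of retarded and advanced Green's
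functions is $S_2=1+4V^{-2}\int\prod_x\dd Q_x\,\cO_2\,\ee^{-\gamma T-\cS_J}$
\cite{Ef}. Take $f(s)=\ee^{-\gamma s}\chi(s/L)$, where $\chi$ is a smooth
cutoff equal to $1$ near the origin. The numerical part of $\cS_J$ is
non-negative, so dominated convergence allows $L\to\infty$ in the
supersymmetric integral. By (c),
\begin{equation}\label{S2}
S_2(\omega)=1+\frac4{V^2}\int_0^\infty K(s)\,\ee^{2i\omega s/V}\dd s\,,
\qquad R_2(\omega)=\tfrac12\bigl[\re S_2(\omega+i0)-1\bigr]\,,
\end{equation}
with the integral understood as this limit. The replica prescription
(\ref{K}) thus gives the exact TLCF for all $\omega$ and all $J_{xy}$. The
same removal of the cutoff works for any admissible $\cO$.

By the remark after the proof of Eq.~(\ref{onesite}), only $p_x=0$ and
$p_x=1$ contribute at $n=m=0$. A sector is now just the set $A$ of sites
where the replica symmetry is broken. The contours close into circles, and
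$G_{\bp,k}=\ee^{-|A|\gamma}g_{A,k}$, where
\begin{equation}\label{g}
g_{A,k}(\gamma)=(-1)^{|A|}\oint\prod_{x\in A}\frac{\dd u_x\dd v_x}{(2\pi i)^2}\,
\frac{\ee^{u_x+v_x}}{(\gamma-u_x-v_x)^2}\;\av{\cO_2\,\cS_J^k}_{n=m=0}\,.
\end{equation}
This residue is a polynomial in $1/\gamma$ without a constant term. Inverting
the Laplace transform, we obtain
\begin{equation}\label{KA}
\begin{split}
K(s)&=\sum_A\theta(s-|A|)\,K_A(s-|A|)\,,\\
K_A(\tau)&=\sum_{k\ge0}\frac{(-1)^k}{k!}
\operatorname*{Res}_{\gamma=0}\,\ee^{\gamma\tau}g_{A,k}(\gamma)\,.
\end{split}
\end{equation}
On the circles $|u_x|=|v_x|=k+1$ and $|\gamma|=4(k+1)$, Eq.~(\ref{wick})
bounds the $k$-th term by $C^{k+1}\ee^{4(k+1)|\tau|}/k!$. Each $K_A$ is
therefore entire. In particular, for $s<1$ the replica-symmetric series
$K_\emptyset$ converges and is exact.

\subsection{A single grain and the missing $\delta$ function}

For $V=1$ there is no gradient term, and $\av{\cO_2}=\gamma^{-2}+\xi_1\eta_1$
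at $n=m=0$. The empty set gives $g=\gamma^{-2}$. For $p=1$,
\[
\xi_1\eta_1=\frac{(\gamma-u-v)^2}{uv(\gamma-u)(\gamma-v)}\,,
\]
and Eq.~(\ref{g}) gives $g=-\gamma^{-2}$. Hence $K(s)=\min(s,1)$ for $s\ge0$,
and $S_2=1+(\ee^{2i\omega}-1)/\omega^2$. This is the whole of Eq.~(\ref{R2}),
since the pole at $\omega=0$ supplies $\pi\delta(\omega)$.

References \cite{YL,Lerner} suggested that this singular part might be lost
through the order of limits, and this is indeed the case. For positive
integers, $T\le V\min(n,m)$, so the partition function is entire in $\omega$.
The plateau of $K$, which produces the pole, appears when the replica limit
is taken before the integral over all times.

\subsection{Beyond the zero mode}

By Eq.~(\ref{KA}), the form factor at $s>0$ can be singular only at
$s=1,\ldots,V$. We now compute these singularities.

Let $|A|=j\ge1$. The leading power of $\tau$ in $K_A$ comes from the term
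$\gamma^{-2j}$ in Eq.~(\ref{g}). To extract it, we set $B=\tilde B=0$,
$\xi_l=u_x^{-l}$ and $\eta_l=v_x^{-l}$, with $X_x=Y_x=0$ outside $A$. The $X$
and $Y$ averages then factorize and are equal:
\begin{align*}
K_A(\tau)&=(-1)^j\,w_A^2\,\frac{\tau^{2j-1}}{(2j-1)!}+O(\tau^{2j})\,,\\
w_A&=\Bigl[\,\sum_{x\in A}(X_x)_{11}\,
\exp\Bigl(-\tfrac12\sum_{\{x,y\}}J_{xy}\tr(X_x-X_y)^2\Bigr)\Bigr]_{n=0}\,.
\end{align*}
Here $[\ldots]$ denotes the average (\ref{perm}), integrated at each site of
$A$ with $\ee^uu^{-n}\dd u/2\pi i$. It gives every permutation of $l$
matrices at a site the weight $1/\Gamma(n+l)$. There are $l!$ such
permutations, so the expansions in $J$ converge absolutely and may be
rearranged.

For positive integer $n$, these are the moments of the invariant measure of
mass $1/\Gamma(n)$ on rank-one projectors. We may then put
$\tr X_x^2=1$ and replace $(X_x)_{11}$ by $1/n$. After multiplication by
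$\Gamma(n)^j$ these substitutions are, at each order in $J$, identities
between rational functions of $n$. They therefore hold for all $n$.

Let $J(A)$ be the sum of the couplings inside $A$, and $J(\partial A)$ the
sum of those joining $A$ to its complement. We obtain
$w_A=j\,\ee^{-J(\partial A)/2}\,y_A$, where
\[
y_A=\lim_{n\to0}\frac{\ee^{-J(A)}}n
\Bigl[\exp\sum_{\{x,y\}\subset A}J_{xy}\tr X_xX_y\Bigr]\,.
\]
For a single site $y_A=1$. For $j\ge2$, expanding the exponential gives
\begin{equation}\label{y}
y_A=\ee^{-J(A)}\sum_{\{k_e\}}\mathcal N(\{k_e\})
\prod_e\frac{J_e^{k_e}}{k_e!}\prod_{x\in A}\frac1{\Gamma(k_x)}\,,
\qquad k_x=\sum_{e\ni x}k_e\,.
\end{equation}
Here $e$ runs over the bonds inside $A$, and $\mathcal N$ counts the choices
of permutations in Eq.~(\ref{perm}) that produce a single index loop.

The first $2j-2$ derivatives of $K$ are thus continuous at $s=j$, and the
next one jumps by
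\begin{equation}\label{jump}
K^{(2j-1)}(j+0)-K^{(2j-1)}(j-0)
=(-1)^j\,j^2\sum_{|A|=j}\ee^{-J(\partial A)}\,y_A^2\,.
\end{equation}
All terms of Eq.~(\ref{y}) are non-negative. They all vanish if $A$ is
disconnected. If $A$ is connected, a spanning tree with a cyclic permutation
at each vertex produces one loop, so $y_A>0$. On a connected lattice, $K$ is
therefore singular at every one of the times $1,\ldots,V$.

If the bonds inside $A$ form a tree, its leaves can be integrated out in
turn. A leaf attached by a coupling $J$ gives
$\ee^{-J}\sum_lJ^l/\Gamma(n+l)$, which equals $J$ at $n=0$. Hence
$y_A=\prod_eJ_e$. For an open uniform chain, the jump (\ref{jump}) is
\[
(-1)^jj^2J^{2j-2}\bigl[2\ee^{-J}+(V-j-1)\ee^{-2J}\bigr]\quad\text{for }j<V\,,
\]
and $(-1)^VV^2J^{2V-2}$ for $j=V$.

The last value can be compared with the metallic result of Andreev and
Altshuler \cite{AA}. In our units, their oscillating contribution to
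$\int K\ee^{-\gamma s}\dd s$ is
$-\gamma^{-2}\ee^{-V\gamma}\prod_\lambda\lambda^2/(\lambda^2-\gamma^2)$,
where $\lambda$ runs over the nonzero eigenvalues of the lattice Laplacian.
For the chain $\prod\lambda=VJ^{V-1}$, so their coefficient of
$\gamma^{-2V}\ee^{-V\gamma}$ coincides with ours. The singularities with
$j<V$ come from breaking the replica symmetry in only part of the sample.
They carry the domain-wall factor $\ee^{-J(\partial A)}$ and are absent from
the expansion about homogeneous saddle points.

\subsection{What remains of the objections?}

Two of the objections of Ref.~\cite{Z99} have been answered directly. The
continuation is fixed by Carlson's condition, and the sum over $\bp$ is
finite at any finite time.

The third rests on the symmetry $Q\to-Q$ of the compact model with $n=m$,
which reverses the sign of $\omega$. This symmetry sends $T$ to $Vn-T$. As
$n$ grows it moves any fixed time window off to infinity, so it places no
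constraint on a continuation made at fixed $T$. Causality enters through a
single choice, that of measuring time from $Q=\Lambda$ and not from
$Q=-\Lambda$.

The theorem also explains why bosonic replicas miss the oscillations. At
negative integers all sectors with $\bp\ne0$ vanish. The function $\cZ_{n,m}$
and its $\bp=0$ part therefore take the same values there, and these values
alone cannot distinguish the two.

In summary, the compact unitary NL$\sigma$M at integer replica numbers
determines every admissible correlation function of Efetov's model on every
finite lattice. It thereby determines their infinite-volume limits too,
whenever these exist. The proof uses Eq.~(\ref{Weyl}), which has no equally
simple analogue in the orthogonal and symplectic classes, and we make no
claim about those classes. Nor do we treat the replica limit of the
interacting model, whose action lacks the
$\mathsf U(n)\times\mathsf U(m)$ symmetry.

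\end{document}
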